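\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Cs}{$\mathrm{C}^*$-algebra}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\title[Invariant means without F{\o}lner sets]{Invariant means on isometry
semigroups and unitary groups without F{\o}lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Ozawa, on right amenability of the
isometry semigroup of a properly infinite nuclear \Cs{} and on weak
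skew-amenability of unitary groups. In both cases the invariant mean is
obtained directly by averaging. The second argument needs no restriction on
the trace simplex, and it characterizes the unital \Cs s whose unitary group
is skew-amenable in the weak topology.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a unital \Cs, with unitary group $\cU(A)$, isometry semigroup
$\cI(A)$, and tracial state space $T(A)$. Paterson (\cite{paterson}), building
on de la Harpe's work (\cite{delaharpe}), showed that nuclearity of $A$ amounts
to amenability of $\cU(A)$ in the weak topology. Here a topological group is
\emph{amenable} when its bounded right uniformly continuous functions carry
a left invariant mean, and \emph{skew-amenable} when they carry a right
invariant one. Alekseev, Schmidt, and Thom (\cite{ast}) conjectured that, for
separable $A$, norm amenability and weak skew-amenability of $\cU(A)$ are each
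equivalent to nuclearity together with the \emph{QTS property}, which asks for
a tracial state on each nonzero quotient of $A$. In response, Ozawa
(\cite{ozawa}) proved two theorems. This note simplifies their proofs and
strengthens the second.

\begin{thm}[Ozawa]\label{thm:1}
A unital properly infinite \Cs{} $A$ is nuclear if and only if the bounded
norm uniformly continuous functions on $\cI(A)$ carry a right invariant mean.
\end{thm}

For the second theorem, let $\pi_\tau$ be the GNS representation of
$\tau\in T(A)$, and put $\|a\|_\tau:=\tau(a^*a)^{1/2}$. The \emph{uniform
$2$-norm} is $\|a\|_{T(A)}:=\sup_{\tau\in T(A)}\|a\|_\tau$.

\begin{thm}\label{thm:2}
For a unital \Cs{} $A$ with the QTS property, the conditions
\begin{enumerate}[{\rm(i)}]
\item $\cU(A)$ is amenable for the uniform $2$-norm,
\item $\cU(A)$ is skew-amenable for the weak topology,
\item $\pi_\tau(A)''$ is hyperfinite for all $\tau\in T(A)$
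\end{enumerate}
satisfy {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Leftrightarrow$ {\rm(iii)}.
All three are equivalent when $T(A)$ has finitely many extreme points.
\end{thm}

This is the theorem of \cite{ozawa}, except that (iii) $\Rightarrow$ (ii) is
obtained there through (i), and so under additional hypotheses. We have not
found the general case of this implication in the literature. The implication
(ii) $\Rightarrow$ (iii) is due to \cite{ast}. We do not address whether (iii)
always implies (i).

The following corollary confirms the implication (i) $\Rightarrow$ (v) of
Conjecture~1.1 in \cite{ast}. Its last two assertions are Ozawa's.

\begin{cor}\label{cor}
The unitary group of a unital \Cs{} $A$ is weakly skew-amenable if and only if
$A$ has the QTS property and satisfies {\rm(iii)}. This holds for every nuclear
$A$ with the QTS property. If $A$ is simple with a unique tracial state $\tau$,
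it holds exactly when $\pi_\tau(A)''$ is hyperfinite. For a hyperfinite
$\mathrm{II}_1$ factor $\cR$, the group $\cU(\cR)$ with the weak topology is
skew-amenable and is not amenable.
\end{cor}

Ozawa derives Theorem~\ref{thm:1} from a F{\o}lner type theorem of
Kishimoto--Sakai (\cite{ks}) and Sato (\cite[Section~5]{sato}), which provides
finite sets of column isometries that are almost permuted by right
multiplication. We borrow two ideas from those papers: dilating a completely
positive map on a matrix algebra, and replacing contractive matrices by unitary
ones. The required estimate is here reduced to a single identity, and one
integral over $\cU(\IM_n)$ replaces the finite sets and their permutations.

The proof of Theorem~\ref{thm:2} in \cite{ozawa} combines the F{\o}lner
criterion of Schneider--Thom (\cite{st}) with the Dixmier type theorem of
\cite{dix}, whose proof invokes Halpern's theorem on unitary orbits in properly
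infinite von Neumann algebras. We keep Ozawa's seminorms $\vp(aa^*)^{1/2}$ and
his idea of using left multiplication to pass between states and traces, but we
need none of these three theorems. We average the functions themselves, which
makes them uniformly continuous for a single trace. The fact behind this
(Lemma~\ref{lem:trace}) is known, and we give it a short proof from the
comparison of projections.

Besides textbook material (\cite{kr}), the proofs of the two theorems quote only
the following classical results (see \cite{bo}), which also underlie
\cite{ozawa}.
\begin{enumerate}[(A)]
\item If $A$ is unital and nuclear, then $\mathrm{id}_A$ is a point-norm limit of
compositions of unital completely positive (u.c.p.) maps $A\to\IM_n\to A$
(\cite{ce:cpap,kirchberg}).
\item A von Neumann algebra is injective if and only if its commutant is, and
$A$ is nuclear if and only if $A^{**}$ is injective. A von Neumann algebra $M$
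with a faithful normal tracial state $\tau$ is injective if and only if it is
hyperfinite (\cite{connes,ce,elliott}).
\end{enumerate}
As in \cite{ozawa}, we use hyperfiniteness in the form that each finite subset of
$\cU(M)$ can be approximated in $\|\cdot\|_\tau$, as well as we please, from the
unitary group of a finite-dimensional unital subalgebra. The two theorems need
(B) only to deduce nuclearity or hyperfiniteness from an invariant mean.

\section{Proof of Theorem~\ref{thm:1}}
A \emph{mean} on a space of bounded functions is a unital positive linear
functional. For a function $f$ on a semigroup we write $f^s(t):=f(ts)$, so that
right invariance of a mean $m$ reads $m(f^s)=m(f)$. We begin with the classical
averaging into the commutant (cf.\ \cite{delaharpe,connes:jfa}), which will be
used for both theorems.

\begin{lem}\label{lem:inj}
Let $S$ be $\cU(A)$ or $\cI(A)$, and let $\pi\colon A\to\IB(\cH)$ be a unital
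representation. Suppose that $m$ is a right invariant mean on a space of bounded
functions on $S$ that contains all the functions
\[
f_{x,\xi,\eta}(s):=\ip{x\pi(s)\xi,\pi(s)\eta},\qquad x\in\IB(\cH),\ \xi,\eta\in\cH.
\]
Then $\pi(A)''$ is injective.
\end{lem}
\begin{proof}
The formula $\ip{\Phi(x)\xi,\eta}=m(f_{x,\xi,\eta})$ defines a u.c.p.\ map $\Phi$
on $\IB(\cH)$. It fixes $\pi(A)'$ pointwise, because $s^*s=1$. Right invariance
gives $\pi(u)^*\Phi(x)\pi(u)=\Phi(x)$ for $u\in\cU(A)$. Thus $\Phi$ is a
conditional expectation onto $\pi(A)'$, and (B) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If there is a right invariant mean, then Lemma~\ref{lem:inj} for the universal
representation shows that $A^{**}$ is injective. So $A$ is nuclear.

Conversely, let $A$ be nuclear, $E\subset\cI(A)$ finite, and $\ve>0$. By (A),
there are a u.c.p.\ map $\psi\colon\IM_n\to A$ and contractions $x_s\in\IM_n$ with
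$\|\psi(x_s)-s\|\le\ve$ for $s\in E$. Write the positive matrix
$[\psi(e_{ij})]\in\IM_n(A)$ as $b^*b$. By proper infiniteness, $A$ contains
isometries $t_{ik}$, $1\le i,k\le n$, with pairwise orthogonal ranges. Put
\[
\sigma(e_{ij}):=\sum_k t_{ik}t_{jk}^*
\quad\mbox{and}\quad
V:=\sum_{i,k}t_{ik}b_{ki}.
\]
Then $\sigma\colon\IM_n\to A$ is a $*$-homomorphism and $V^*\sigma(\,\cdot\,)V=\psi$.
Moreover $V$, and $\sigma(g)V$ for each $g\in\cU(\IM_n)$, are isometries.

Fix $s\in E$. The element $D(g):=\sigma(g)V-Vs$ satisfies
\[
D(g)^*D(g)=2-s^*\psi(g)-\psi(g)^*s\qquad(g\in\cU(\IM_n)).
\]
Write $x_s=w|x_s|$ with $w$ unitary. Then $x_s$ is the midpoint of the unitary
matrices $g_\pm:=w\bigl(|x_s|\pm\sqrt{-1}\,(1-|x_s|^2)^{1/2}\bigr)$, and hence
\[
D(g_+)^*D(g_+)+D(g_-)^*D(g_-)=4\re\bigl(s^*(s-\psi(x_s))\bigr)\le4\ve.
\]
Therefore $g_s:=g_+$ satisfies $\|Vs-\sigma(g_s)V\|\le2\sqrt{\ve}$.

For $f$ bounded and uniformly continuous on $\cI(A)$, define
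\[
m_{E,\ve}(f):=\int_{\cU(\IM_n)}f(\sigma(g)V)\,dg,
\]
where $dg$ is the Haar probability measure. For $s\in E$, its invariance gives
\[
m_{E,\ve}(f^s)-m_{E,\ve}(f)
=\int\bigl(f(\sigma(g)Vs)-f(\sigma(g)\sigma(g_s)V)\bigr)\,dg.
\]
The two arguments of $f$ are at most $2\sqrt{\ve}$ apart. So every weak$^*$ cluster
point of the net $(m_{E,\ve})$, as $E$ increases and $\ve\to0$, is a right
invariant mean.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
Put $G:=\cU(A)$. For a state $\vp$ on $A$, let $\|a\|_\vp:=\vp(aa^*)^{1/2}$, and
let $X_\vp$ be the space of bounded functions on $G$ that are uniformly continuous
for $\|\cdot\|_\vp$. A bounded function $f$ belongs to $X_\vp$ exactly when for
every $\eta>0$ there is $C>0$ such that
\begin{equation}\label{eq:uc}
|f(x)-f(y)|\le\eta+C\|x-y\|_\vp^2\qquad(x,y\in G).
\end{equation}
The space $X_\vp$ is stable under right translations, since $\|au\|_\vp=\|a\|_\vp$
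for $u\in G$. Also $X_\vp\cup X_{\vp'}\subset X_{(\vp+\vp')/2}$.

\emph{The directed union $\bigcup_\vp X_\vp$ is the space of bounded right uniformly
continuous functions for the weak topology.} Indeed, for $x,y\in G$ one has
\[
|1-\vp(xy^*)|^2\le\|1-xy^*\|_\vp^2=\|x-y\|_\vp^2=2-2\re\vp(xy^*).
\]
As the states span $A^*$, the sets $\{u:\|1-u\|_\vp<\delta\}$ form a base of weak
neighborhoods of $1$. So every $f\in X_\vp$ is right uniformly continuous.
Conversely, a bounded right uniformly continuous $f$ satisfies \eqref{eq:uc} with
$\eta=1/n$ for some state $\vp_n$, and then $f\in X_\vp$ for $\vp=\sum_n2^{-n}\vp_n$.

The next lemma is the only place where the proof uses the QTS property. It is
contained in \cite[Corollary~3.11]{art}, and is dual to \cite[Theorem~1]{dix}.
The splitting of $A^{**}$ and the treatment of its finite summand follow
\cite{dix}. For a mean $\nu$, we write $\nu_w$ to indicate the variable of
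averaging.

\begin{lem}\label{lem:trace}
Suppose that $A$ has the QTS property. For every state $\vp$ on $A$, there is a
mean $\nu$ on $\ell^\infty(G)$ such that the state $a\mapsto\nu_w\bigl(\vp(waw^*)\bigr)$
is tracial.
\end{lem}
\begin{proof}
As $\nu$ varies, these states form a weak$^*$ compact convex set. Suppose that it
misses $T(A)$. By the Hahn--Banach theorem, there is $h=h^*\in A$ such that
\begin{equation}\label{eq:sep}
\tau(h)<0\quad(\tau\in T(A))
\qquad\mbox{and}\qquad
\vp(whw^*)\geq1\quad(w\in G).
\end{equation}
We regard $\vp$ as a normal state on $A^{**}$. The second inequality then extends to
every $v\in A^{**}$ with $vv^*=1$. Indeed, the normal functional
$\vp(\,\cdot\,v^*)$ has norm one, and the Russo--Dye theorem says that the unit
ball of $A$ is the closed convex hull of $G$. So
$\|w-v\|_\vp^2=2-2\re\vp(wv^*)$ is arbitrarily small for suitable $w\in G$, while
\[
|\vp(whw^*)-\vp(vhv^*)|\le2\|h\|\,\|w-v\|_\vp.
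\]
We will reach a contradiction by finding such a $v$ with $\vp(vhv^*)<1$. Write
$A^{**}=N_1\oplus N_2$, with $N_1$ finite and $N_2$ properly infinite or zero,
and accordingly $h=h_1+h_2$.

Let $\ctr$ be the center-valued trace of $N_1$. Composing it with any state of the
center yields a tracial state on $A$, so $\ctr(h_1)\le0$ by \eqref{eq:sep}. By
Dixmier's approximation theorem, $\ctr(h_1)$ lies in the norm closed convex hull
of the unitary orbit of $h_1$. Hence $\vp(v_1h_1v_1^*)<1$ for some $v_1\in\cU(N_1)$.

If $N_2=0$, put $v_2:=0$. Otherwise we work in $N_2$. Let $e:=1_{(-\infty,0)}(h_2)$,
and let $J$ be the norm closed ideal generated by $e$. If $J\neq N_2$, the image of
$A$ in $N_2/J$ is a nonzero quotient of $A$ in which $h$ becomes positive. A
tracial state on this quotient contradicts \eqref{eq:sep}. Thus $J=N_2$, so that
$1=\sum_{i=1}^n x_iey_i$ for some $x_i,y_i\in N_2$, and therefore
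$1\precsim e^{\oplus n}$ in $\IM_n(N_2)$. Each nonzero central projection $z\in N_2$
is infinite and satisfies $z\precsim(ze)^{\oplus n}$, so $ze$ is infinite. This
means that $e$ is properly infinite, whence $1\precsim e^{\oplus n}\sim e$. Take
$v_2\in N_2$ with $v_2v_2^*=1$ and $v_2^*v_2\le e$. Then
$v_2h_2v_2^*=v_2(eh_2e)v_2^*\le0$.

Now $v:=v_1+v_2$ satisfies $vv^*=1$ and $\vp(vhv^*)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We compare each of the three conditions with the following one.
\begin{itemize}
\item[(iv)] For every $\tau\in T(A)$, the space $X_\tau$ carries a right invariant mean.
\end{itemize}

(ii) $\Leftrightarrow$ (iv). The forward implication is by restriction. Assume (iv),
and fix a state $\vp$. Let $\nu$ be the mean given by Lemma~\ref{lem:trace}, and
$\tau$ the resulting tracial state. For $f\in X_\vp$, put
\[
(Pf)(x):=\nu_w\bigl(f(wx)\bigr).
\]
The map $P$ is unital and positive, and $P(f^u)=(Pf)^u$ for $u\in G$. By
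\eqref{eq:uc},
\begin{align*}
|(Pf)(x)-(Pf)(y)|
&\le\eta+C\,\nu_w\bigl(\vp(w(x-y)(x-y)^*w^*)\bigr)\\
&=\eta+C\|x-y\|_\tau^2.
\end{align*}
So $P$ maps $X_\vp$ into $X_\tau$. Composing $P$ with a right invariant mean on
$X_\tau$ gives one on $X_\vp$, which extends to a mean on $\ell^\infty(G)$. Hence the
means on $\ell^\infty(G)$ that are right invariant on $X_\vp$ form a nonempty
weak$^*$ compact set. Since the spaces $X_\vp$ are directed, these sets have a common
point. This proves (ii).

(i) $\Rightarrow$ (iv), and the converse for finitely many extremal traces. Let $X$
be the space of bounded functions on $G$ that are uniformly continuous for
$\|\cdot\|_{T(A)}$. This seminorm is invariant under both translations and under
inversion, so (i) says that $X$ carries a right invariant mean. One has
$X_\tau\subset X$ for every $\tau\in T(A)$, which gives (iv). If $T(A)$ has exactly
$k$ extreme points and $\tau$ is their average, then
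$\|a\|_{T(A)}^2\le k\|a\|_\tau^2$. Thus $X=X_\tau$, and (iv) gives (i).

(iii) $\Leftrightarrow$ (iv). This is de la Harpe's argument (\cite{delaharpe}; see
also \cite{ast,ozawa}), which we spell out. Fix $\tau\in T(A)$, with cyclic vector
$\xi_\tau$, and put $M:=\pi_\tau(A)''$. The vectors $\xi=\pi_\tau(a)\xi_\tau$,
$a\in A$, are dense and satisfy $\|\pi_\tau(x-y)\xi\|\le\|a\|\,\|x-y\|_\tau$. So all the
functions in Lemma~\ref{lem:inj} belong to $X_\tau$. If $X_\tau$ carries a right
invariant mean, then $M$ is injective, and it is hyperfinite by (B).

Conversely, let $M$ be hyperfinite. By Kaplansky's density theorem, $\pi_\tau(G)$
is $\|\cdot\|_\tau$-dense in $\cU(M)$. So each $f\in X_\tau$ equals
$\bar f\circ\pi_\tau$ for a unique bounded uniformly continuous function $\bar f$
on $\cU(M)$. Given a finite subset $E\subset G$ and $\ve>0$, choose a
finite-dimensional unital subalgebra $B\subset M$ and $g_u\in\cU(B)$ with
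$\|\pi_\tau(u)-g_u\|_\tau<\ve$ for $u\in E$. For $u\in E$, the mean
$m_{E,\ve}(f):=\int_{\cU(B)}\bar f(g)\,dg$ satisfies
\[
m_{E,\ve}(f^u)-m_{E,\ve}(f)=\int\bigl(\bar f(g\pi_\tau(u))-\bar f(gg_u)\bigr)\,dg.
\]
The two arguments of $\bar f$ are less than $\ve$ apart, so every weak$^*$ cluster
point of $(m_{E,\ve})$ is a right invariant mean on $X_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first assertion, it remains to recall why (ii) forces the QTS property
(\cite{ps,ast}). Let $m$ be a mean as in (ii), and let $\vp$ be a state vanishing on
a given proper closed ideal. The functions $f_a(u):=\vp(uau^*)$ belong to $X_\vp$,
and $(f_a)^v=f_{vav^*}$ for $v\in G$. So $a\mapsto m(f_a)$ is a tracial state that
vanishes on the ideal.

Nuclear \Cs s satisfy (iii) by (B), and a simple unital \Cs{} with a tracial state
has the QTS property. Finally, $\cR$ is simple and has a unique tracial state, so
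$\cU(\cR)$ is weakly skew-amenable. It is not weakly amenable by \cite{paterson},
because no $\mathrm{II}_1$ factor is nuclear as a \Cs{} (\cite{wassermann}).
\end{proof}

\end{document}
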